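\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pg}{P_{\mathrm g}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A Dimension-Free Central Limit Theorem\\ for the Composition of Information Leakage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that repeated, very noisy observations of a secret leak as a Gaussian channel does, whatever the number of observations and the sizes of the alphabets. Suppose that the log-likelihood ratios of one observation are at most $\eta$. Then the distances of the Sibson and Arimoto mutual informations and of $\alpha$-maximal leakage from their largest possible values agree with those of an explicit Gaussian channel, up to factors $1+O(\sqrt\eta)$ in the value and in the number of observations. This holds uniformly over $\alpha\in[1,\infty]$, all priors, and all functions of the secret. For quantum observations near the maximally mixed state, the optimal guessing probability again has a classical Gaussian limit, uniformly in the dimension.
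\end{abstract}

\section{Introduction}

A side-channel attacker who learns little from one measurement takes many. A composition theorem describes what this achieves. For observations $Y_1,\dots,Y_n$ that are i.i.d.\ with law $Q_x$ given the secret $X=x$, Wu, Wagner, Issa, and Suh~\cite{WWIS} showed that the Sibson and Arimoto mutual informations and $\alpha$-maximal leakage approach their limits with a common exponent, the smallest Chernoff information between two of the $Q_x$. The Shannon case goes back to Kanaya and Han~\cite{KH}, and Taylor \emph{et al.}~\cite{TVC} treat a wider class of measures.

These theorems fix the alphabets and let $n\to\infty$. For a secret as large as a cryptographic key, they describe what happens long after the key has been lost. Wu \emph{et al.}\ note that their bounds can be far apart at moderate $n$, and they raise the question of continuous secrets. One would like a description of the whole leakage curve that does not deteriorate as the secret grows.

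In differential privacy, such a description is provided by a central limit theorem: many weak mechanisms compose to a Gaussian one~\cite{SMM,DRS}. That theorem concerns two hypotheses at a time, and hence a sum of scalar log-likelihood ratios. A leakage measure depends on all values of the secret jointly, and there may be exponentially many of them in $n$. Gaussian models are standard for predicting the success rate of side-channel attacks~\cite{Rivain,FLD}, but the multivariate central limit theorem does not justify them in this regime.

We prove a central limit theorem for leakage with no dependence on dimension. Suppose that $|\log (Q_x/\bar Q)|\le\eta<1/16$ for some distribution $\bar Q$. Let $Z_s$ be an observation of the vector $(Q_X-\bar Q)/\sqrt{\bar Q}$ in white Gaussian noise of variance $1/s$. Then the optimal probability of guessing any function $U$ of $X$ satisfies
\begin{equation}\label{eq:intro}
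\Pg(U|Z_{ne^{-5\sqrt\eta}})-4\sqrt\eta\ \le\ \Pg(U|Y^n)\ \le\ \Pg(U|Z_{ne^{5\sqrt\eta}})+4\sqrt\eta
\end{equation}
for every $n$, every prior, and all alphabets. A stronger, multiplicative form holds for each of the measures in~\cite{WWIS}. A Gaussian channel is determined by the pairwise distances between its inputs. So while the closest pair of secrets governs the limit $n\to\infty$, in high noise the table of all pairwise distances governs the leakage at every $n$.

The earlier Gaussian approximations known to us all depend on the size of the problem. Equivalence in Le Cam's sense is known when $n$ is large compared with the output alphabet~\cite{Carter} or when the densities are smooth enough~\cite{Nussbaum}, and it fails without such conditions~\cite{BZ}. High-dimensional central limit theorems for maxima~\cite{CCK} need $n$ to exceed a power of $\log|\mathcal X|$. Lindeberg's method gives universality of Shannon mutual information~\cite{KM,DAM} with an additive error that accumulates over the observations, which is too coarse to decide whether the secret is recovered. We avoid this accumulation by charging the error of each step to the number of observations.

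The method also applies when each observation is a $d$-dimensional quantum system whose state is within a factor $e^{\pm\eta}$ of the maximally mixed state. The attacker may measure all $n$ systems jointly, yet the limit is again a \emph{classical} Gaussian channel. Quantum local asymptotic normality~\cite{KG} fixes $d$ and lets $n\to\infty$, whereas here $d$ may be arbitrarily large compared with $n$. As a consequence, the number of copies needed for any testing problem on well-conditioned states equals, up to constant factors, that of a classical Gaussian problem.

Several ingredients are borrowed. We differentiate in the signal-to-noise ratio as in~\cite{GSV}. For classical Shannon entropy, our one-step comparison is a form of the tensorization of the less-noisy order and its $\chi^2$ characterization~\cite{PW,MP}. That order does not by itself compare guessing probabilities. The stability of Hessians that we use is akin to self-concordance, which Fawzi and Saunderson~\cite{FS} established for quantum relative entropy. Expansions around the maximally mixed state have been used for tomography~\cite{CLL}.

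\section{Sibson, Arimoto, Poisson, and Gauss}

Logarithms are natural and alphabets are finite unless stated otherwise. The pair $(U,X)$ has an arbitrary joint law $P(u,x)$, with $U$ of full support, and all observations depend on $(U,X)$ only through $X$. Thus $U$ is the possibly randomized function of the secret that the attacker wants. The setting of~\cite{WWIS} is $U=X$.

\begin{definition}[\cite{Arimoto,FB}]
Let $p$ be the posterior distribution of $U$ given an observation $V$. For $\alpha\in(1,\infty]$ put $\beta=1-1/\alpha$. The \emph{Arimoto conditional entropy} is
\begin{equation}
H_\alpha(U|V)=-\frac1\beta\log\E\|p\|_\alpha ,
\end{equation}
and $H_1(U|V)=H(U|V)$ is its limit as $\alpha\downarrow1$. For constant $V$ it is the R\'enyi entropy $H_\alpha(U)$. The \emph{guessing probability} is $\Pg(U|V)=\E\|p\|_\infty=e^{-H_\infty(U|V)}$.
\end{definition}

By convexity of the norm, further observations cannot increase $H_\alpha(U|V)$. For $1<\alpha<\alpha'\le\infty$ we have $\|p\|_{\alpha'}\le\|p\|_\alpha\le\|p\|_{\alpha'}^{\beta/\beta'}$, so by Jensen's inequality
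\begin{equation}\label{eq:orders}
(1-1/\alpha)H_\alpha(U|V)\le H_{\alpha'}(U|V)\le H_\alpha(U|V).
\end{equation}

\begin{definition}[\cite{Arimoto,Sibson,LKSC}]
The \emph{Arimoto mutual information} is $I^A_\alpha(U;V)=H_\alpha(U)-H_\alpha(U|V)$. The \emph{Sibson mutual information} is $I_\alpha^S(U;V)=I_\alpha^A(\tilde U;V)$, where $\tilde U$ has law proportional to $P(u)^{1/\alpha}$ and the channel to $V$ is unchanged. Finally, $\mathcal C_\alpha(U;V)$ is the supremum of $I_\alpha^A(U;V)$ over all full-support laws of $U$.
\end{definition}

The quantity $\mathcal C_\alpha$ is the Shannon capacity for $\alpha=1$, the $\alpha$-maximal leakage for $\alpha>1$, and the maximal leakage~\cite{IWK} for $\alpha=\infty$.

\begin{definition}
A \emph{gap of order $\alpha$}, written $\Delta_\alpha(V)$, is any one of
\begin{align}
H_\alpha(U)-I_\alpha^A(U;V)&=H_\alpha(U|V),\label{eq:gapA}\\
H_{1/\alpha}(U)-I_\alpha^S(U;V)&=H_\alpha(\tilde U|V),\label{eq:gapS}\\
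\log|\mathcal U|-\mathcal C_\alpha(U;V)&=\inf_{P_U}\big\{\log|\mathcal U|-H_\alpha(U)+H_\alpha(U|V)\big\}.\label{eq:gapC}
\end{align}
\end{definition}

Identity~\eqref{eq:gapS} holds because $H_\alpha(\tilde U)=H_{1/\alpha}(U)$. For $U=X$, these are the quantities whose exponents are found in~\cite{WWIS}.

\begin{definition}
Fix a distribution $\bar Q$ of full support on $\mathcal Y$, and put
\begin{equation}
f_x(y)=\frac{Q_x(y)}{\bar Q(y)}-1,\qquad \theta_x=\Big(\sqrt{\bar Q(y)}\,f_x(y)\Big)_{y\in\mathcal Y}.
\end{equation}
The channel is \emph{$\eta$-faint} if $e^{-\eta}\bar Q\le Q_x\le e^{\eta}\bar Q$ for all $x$. Its \emph{Gaussian counterpart} is
\begin{equation}\label{eq:Z}
Z_s=s\,\theta_X+B_s,\qquad s\ge0,
\end{equation}
where $B$ is a standard Brownian motion independent of $(U,X)$.
\end{definition}

Every $\eta$-locally differentially private channel is $\eta$-faint. Since $Z_s$ is sufficient for the path up to time $s$, it becomes more informative as $s$ grows, and $Z_n$ is equivalent to $n$ independent observations of $\theta_X$ in standard Gaussian noise.

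\begin{definition}
A family of density matrices $\rho_x$ on $\mathbb C^d$ is \emph{$\eta$-faint} if $e^{-\eta}I\preceq d\rho_x\preceq e^{\eta}I$ for all $x$. Its Gaussian counterpart is the classical observation~\eqref{eq:Z}, with $\theta_x=\sqrt d\,(\rho_x-I/d)$ in the real space of Hermitian matrices with inner product $\tr(ab)$. We write $E^n$ for a system in the state $\rho_X^{\otimes n}$. With $\sigma_u=\sum_xP(u,x)\rho_x^{\otimes n}$ and $\sigma=\sum_u\sigma_u$,
\begin{equation}
H(U|E^n)=-\sum_u\tr\sigma_u(\log\sigma_u-\log\sigma),\qquad
\Pg(U|E^n)=\max\sum_u\tr M_u\sigma_u ,
\end{equation}
where the maximum is over $M_u\succeq0$ with $\sum_uM_u\preceq I$.
\end{definition}

\emph{Other Notation:} $N_\lambda$ is a Poisson variable of mean $\lambda$, independent of everything else. The observations $Y^{N_\lambda}$ and $E^{N_\lambda}$ include the value of $N_\lambda$. We write $t_+=\max(t,0)$.

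\section{The Results}

Our main result compares each gap with its Gaussian counterpart at every $n$.

\begin{theorem}\label{thm:main}
Let the channel be $\eta$-faint with $0<\eta<1/16$, and put $n_\pm=ne^{\pm5\sqrt\eta}$. For every $n\ge1$, every law of $(U,X)$, every $\alpha\in[1,\infty]$, and each of the gaps \eqref{eq:gapA}--\eqref{eq:gapC},
\begin{equation}\label{eq:mult}
(1-4\sqrt\eta)\,\Delta_\alpha(Z_{n_+})\le\Delta_\alpha(Y^n)\le\frac{\Delta_\alpha(Z_{n_-})}{1-4\sqrt\eta}.
\end{equation}
If $\alpha\le\eta^{-1/2}$, then also
\begin{equation}\label{eq:add}
\Delta_\alpha(Z_{n_+})-3\sqrt\eta\le\Delta_\alpha(Y^n)\le\Delta_\alpha(Z_{n_-})+3\sqrt\eta .
\end{equation}
\end{theorem}

The multiplicative bound remains informative when the gap is exponentially small, as in~\cite{WWIS}. The additive bound covers the opposite regime, in which little of a large secret has leaked. Some change in $n$ is unavoidable in~\eqref{eq:mult}, since the two channels generally have different Chernoff informations.

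Taking $\alpha=\infty$ in~\eqref{eq:mult} and using $t^{1-\delta}\le t+\delta$ on $[0,1]$ gives~\eqref{eq:intro}. For binary $U$ this covers every test between two composite hypotheses. Since the prior is arbitrary, the minimax theorem gives the same bounds for the worst-case probability of success.

\begin{remark}
Inequality~\eqref{eq:add} says that
\[
I_\alpha^S(U;Z_{n_-})-3\sqrt\eta\le I_\alpha^S(U;Y^n)\le I_\alpha^S(U;Z_{n_+})+3\sqrt\eta,
\]
and in this form it extends to a continuous secret $U=X$. First keep $U$ finite and round $Q_X$ to increasingly fine finite sets of $\eta$-faint distributions; the joint laws converge in total variation. Then take the supremum over finite quantizations $U$ of $X$.
\end{remark}

For guessing, faintness can be replaced by Lindeberg's condition, imposed on one value of the secret at a time.

\begin{corollary}\label{cor:lind}
For any channel, any $n\ge 1$, and $0<\gamma<1/48$, let
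\[
\zeta=n\max_x\sum_{y:|f_x(y)|>\gamma}\bar Q(y)f_x(y)^2,\qquad \delta=7\sqrt\gamma+\zeta/\gamma+\sqrt\zeta .
\]
Then $\Pg(U|Z_{ne^{-9\sqrt\gamma}})-\delta\le\Pg(U|Y^n)\le\Pg(U|Z_{ne^{9\sqrt\gamma}})+\delta$.
\end{corollary}

If the number of observations is Poisson, there is no error in the value, and $\eta$ need not be small.

\begin{theorem}\label{thm:poisson}
Let the channel be $\eta$-faint for some $\eta>0$. For all $\lambda\ge0$ and $\alpha\in[1,\infty)$,
\begin{equation}
\Delta_\alpha(Z_{\lambda e^{4\alpha\eta}})\le\Delta_\alpha(Y^{N_\lambda})\le\Delta_\alpha(Z_{\lambda e^{-4\alpha\eta}}).
\end{equation}
\end{theorem}

The quantum statement is as follows.

\begin{theorem}\label{thm:quantum}
For every $\eta>0$, every $\eta$-faint family of states, and all $\lambda\ge0$,
\begin{equation}\label{eq:holevo}
H(U|Z_{\lambda e^{\eta}})\le H(U|E^{N_\lambda})\le H(U|Z_{\lambda e^{-\eta}}).
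\end{equation}
Moreover, for every $\delta>0$ there is an $\eta>0$, depending only on $\delta$, such that
\begin{equation}\label{eq:qguess}
\Pg(U|Z_{ne^{-\delta}})-\delta\le\Pg(U|E^n)\le\Pg(U|Z_{ne^{\delta}})+\delta
\end{equation}
for every dimension $d$, every $\eta$-faint family, every law of $(U,X)$, and every $n\ge1$.
\end{theorem}

\begin{corollary}\label{cor:copies}
Consider testing between two disjoint finite sets of $\eta$-faint states, with error probability at most $1/3$ for each state. Let $n^*$ be the least number of copies for which this is possible, and let $s^*$ be the infimum of the times $s$ for which it is possible from $Z_s$. For all $\eta>0$,
\[
C^{-1}e^{-\eta}s^*\le n^*\le Ce^{\eta}s^*+1,
\]
where $C$ is an absolute constant.
\end{corollary}

These results cannot be obtained by simulating one channel from the other. Appendix~\ref{app:counter} shows that no such simulation exists in general, and that \eqref{eq:add} fails for $\alpha=\infty$. We do not know whether the rate $\sqrt\eta$ in Theorem~\ref{thm:main} is optimal, and our proof of~\eqref{eq:qguess} is not designed to give a good rate. The following sections contain the proofs.

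\section{Proof for a Poisson Number of Observations}\label{sec:poisson}

We give the attacker both kinds of observation and exchange one for the other continuously. The following lemma will be used in the quantum case as well. Let
\[
w_s(x)=\exp\big(\langle\theta_x,B_s\rangle-s|\theta_x|^2/2\big).
\]
This is the density of the law of $Z_s$ given $X=x$ with respect to that of $B_s$, evaluated at $B_s$. For a twice continuously differentiable function $\Phi$ on $(0,\infty)^{\mathcal X}$, define
\begin{equation}\label{eq:gen}
\G\Phi(w)=\frac12\sum_{x,x'}\langle\theta_x,\theta_{x'}\rangle\,w(x)w(x')\,\frac{\partial^2\Phi(w)}{\partial w(x)\,\partial w(x')}.
\end{equation}

\begin{lemma}\label{lem:interp}
Let $\Phi_0,\Phi_1,\dots$ be such functions, with $|\Phi_k(w)|+|\G\Phi_k(w)|\le C\|w\|_1$ for some $C$ and all $k,w$. Put $F(\lambda,s)=\E\,\Phi_{N_\lambda}(w_s)$, and let $c>0$. If
\[
\Phi_{k+1}-\Phi_k\le c\,\G\Phi_k\quad\text{for all }k,
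\]
then $F(\lambda,0)\le F(0,c\lambda)$. The same holds with both inequalities reversed. If $\G\Phi_0\ge0$, then $F(0,s)$ is nondecreasing in $s$.
\end{lemma}

\begin{proof}
We have $dw_s(x)=w_s(x)\langle\theta_x,dB_s\rangle$. By It\^o's formula, $\Phi_k(w_s)-\int_0^s\G\Phi_k(w_r)\,dr$ is a local martingale. On a bounded interval it is dominated by a multiple of $\sup_r\|w_r\|_1$, which is integrable by Doob's inequality, so it is a martingale. Hence $\E\Phi_k(w_s)$ has the continuous derivative $\E\,\G\Phi_k(w_s)$. Both are bounded in absolute value by $C|\mathcal X|$, so the Poisson series can be differentiated term by term. Thus $F$ is continuously differentiable, with
\[
\partial_sF=\E\,\G\Phi_{N_\lambda}(w_s),\qquad
\partial_\lambda F=\E\big[\Phi_{N_\lambda+1}(w_s)-\Phi_{N_\lambda}(w_s)\big].
\]
The first formula gives the last assertion. The others follow because $t\mapsto F(t,c(\lambda-t))$ has derivative $\partial_\lambda F-c\,\partial_sF$ on $[0,\lambda]$.
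\end{proof}

For $v\in(0,\infty)^{\mathcal U}$, let $\phi(v)=\|v\|_\alpha$ if $1<\alpha<\infty$, and $\phi(v)=\sum_uv_u\log(v_u/\|v\|_1)$ if $\alpha=1$. In both cases $\phi$ is convex and homogeneous of degree one. Its second-order Taylor term has a small \emph{relative} error, whatever the size of $\mathcal U$.

\begin{lemma}\label{lem:hess}
If $e^{-\eta}v_u\le v_u+h_u\le e^{\eta}v_u$ for all $u$, then
\[
\tfrac12e^{-4\alpha\eta}\phi''(v)[h,h]\le\phi(v+h)-\phi(v)-\phi'(v)h\le\tfrac12e^{4\alpha\eta}\phi''(v)[h,h].
\]
\end{lemma}

\begin{proof}
Put $c_\alpha=\alpha-1$ for $\alpha>1$ and $c_1=1$. Differentiating twice,
\begin{align}
\phi''(v)[h,h]&=c_\alpha\|v\|_\alpha^{1-2\alpha}\Big[\sum_uv_u^\alpha\sum_uv_u^{\alpha-2}h_u^2-\Big(\sum_uv_u^{\alpha-1}h_u\Big)^2\Big]\label{eq:hess}\\
&=\frac{c_\alpha}2\|v\|_\alpha^{1-2\alpha}\sum_{u,u'}(v_uv_{u'})^{\alpha-2}(h_uv_{u'}-h_{u'}v_u)^2.\notag
\end{align}
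Replace $v$ by $v+th$, where $0\le t\le1$. The quantities $h_uv_{u'}-h_{u'}v_u$ do not change. Each $v_u$, and hence $\|v\|_\alpha$, changes by a factor in $[e^{-\eta},e^\eta]$. Since $(2\alpha-1)+2|\alpha-2|\le4\alpha$, each term changes by a factor in $[e^{-4\alpha\eta},e^{4\alpha\eta}]$. The result follows from the Taylor remainder $\int_0^1(1-t)\phi''(v+th)[h,h]\,dt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
For given $w$ and $y^k$, and for $y\in\mathcal Y$, define vectors $v$ and $h^y$ by
\begin{equation}\label{eq:vh}
v_u=\sum_xP(u,x)w(x)\prod_{i=1}^kQ_x(y_i),\qquad
h_u^y=\sum_xP(u,x)w(x)f_x(y)\prod_{i=1}^kQ_x(y_i).
\end{equation}
Then
\begin{equation}\label{eq:hprops}
\sum_y\bar Q(y)h^y=0,\qquad e^{-\eta}v_u\le v_u+h_u^y\le e^\eta v_u .
\end{equation}
Let $\Phi_k(w)=\sum_{y^k}\phi(v)$. Appending the symbol $y$ to $y^k$ turns $v$ into $\bar Q(y)(v+h^y)$. By homogeneity and~\eqref{eq:hprops},
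\begin{equation}\label{eq:step}
\Phi_{k+1}(w)-\Phi_k(w)=\sum_{y^k}\sum_y\bar Q(y)\big[\phi(v+h^y)-\phi(v)-\phi'(v)h^y\big].
\end{equation}
Since $v$ is linear in $w$ and $\langle\theta_x,\theta_{x'}\rangle=\sum_y\bar Q(y)f_x(y)f_{x'}(y)$,
\begin{equation}\label{eq:gstep}
\G\Phi_k(w)=\frac12\sum_{y^k}\sum_y\bar Q(y)\,\phi''(v)[h^y,h^y].
\end{equation}
Lemma~\ref{lem:hess} therefore gives
\[
e^{-4\alpha\eta}\,\G\Phi_k\le\Phi_{k+1}-\Phi_k\le e^{4\alpha\eta}\,\G\Phi_k .
\]
The growth condition of Lemma~\ref{lem:interp} holds: $|\phi(v)|$ and, by~\eqref{eq:hess}, $\phi''(v)[h^y,h^y]$ are at most a constant times $\|v\|_1$, and $\sum_{y^k}\|v\|_1\le\|w\|_1$. Hence
\[
F(0,\lambda e^{-4\alpha\eta})\le F(\lambda,0)\le F(0,\lambda e^{4\alpha\eta}).
\]
By homogeneity and Bayes' rule, $F(\lambda,0)$ and $F(0,s)$ equal $\E\phi(p)$, where $p$ is the posterior of $U$ given $Y^{N_\lambda}$ and given $Z_s$, respectively. As $H_\alpha$ is a decreasing function of $\E\phi(p)$, the theorem holds for the gap~\eqref{eq:gapA}. The law of $U$ was arbitrary, so it holds for \eqref{eq:gapS} and \eqref{eq:gapC} as well.
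\end{proof}

\section{Proof for a Fixed Number of Observations}

It suffices to prove Theorem~\ref{thm:main} for the gap~\eqref{eq:gapA}. The other two follow by changing the law of $U$ and, for~\eqref{eq:gapC}, using $\log|\mathcal U|-H_\alpha(U)\ge0$. Write $a_k=H_\alpha(U|Y^k)$. We first show that this sequence varies slowly.

\begin{lemma}\label{lem:slow}
For an $\eta$-faint channel and $1\le\alpha<\infty$, we have $0\le a_k-a_{k+1}\le2\eta\min(1,a_k)$.
\end{lemma}

\begin{proof}
By continuity we may assume $\alpha>1$. Take $w\equiv1$ in~\eqref{eq:vh}, so that $e^{-\beta a_k}=\sum_{y^k}\|v\|_\alpha$. By Jensen's inequality and~\eqref{eq:hprops},
\[
\sum_y\bar Q(y)\|v+h^y\|_\alpha\le\Big(\sum_u(e^\eta v_u)^{\alpha-1}\sum_y\bar Q(y)(v_u+h^y_u)\Big)^{1/\alpha}=e^{\beta\eta}\|v\|_\alpha .
\]
Thus $a_k-a_{k+1}\le\eta$, which suffices if $a_k\ge1$. Next, $v+h^y-e^{-\eta}v$ has nonnegative entries, so the triangle inequality gives
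\[
\sum_y\bar Q(y)\|v+h^y\|_\alpha\le e^{-\eta}\|v\|_\alpha+(1-e^{-\eta})\|v\|_1 .
\]
Summing over $y^k$, we obtain $e^{-\beta a_{k+1}}\le e^{-\beta a_k}+\eta(1-e^{-\beta a_k})$. If $a_k\le1$, this gives $\beta(a_k-a_{k+1})\le\eta(e^{\beta a_k}-1)\le2\eta\beta a_k$.
\end{proof}

\subsection{Orders up to $\eta^{-1/2}$}

For $\alpha>1$ we have $H_\alpha(U|Y^{N_\lambda})=-\beta^{-1}\log\E e^{-\beta a_{N_\lambda}}$. Hence, for all $\alpha\in[1,\infty)$,
\begin{equation}\label{eq:means}
-\log\E e^{-a_{N_\lambda}}\le H_\alpha(U|Y^{N_\lambda})\le\E a_{N_\lambda}.
\end{equation}
We apply Lemma~\ref{lem:tail} in Appendix~\ref{app:lemma} with $\epsilon=\sqrt\eta$. We also use $4\alpha\eta\le4\sqrt\eta$ and the bound $-\log(1-t)\le3t/2$ for $0\le t\le1/2$.

For the lower bounds, let $\lambda=ne^{\sqrt\eta}$. Lemma~\ref{lem:slow} gives $a_k\le a_ne^{3\eta(n-k)_+}$ and $a_k\le a_n+2\eta(n-k)_+$. By Theorem~\ref{thm:poisson}, \eqref{eq:means}, and Lemma~\ref{lem:tail},
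\begin{equation}\label{eq:low}
H_\alpha(U|Z_{n_+})\le\E a_{N_\lambda}\le\min\Big(\frac{a_n}{1-3\sqrt\eta},\ a_n+2\sqrt\eta\Big).
\end{equation}
For the upper bounds, let $\lambda=ne^{-\sqrt\eta}$ and $b=\min(1,a_n)$. Lemma~\ref{lem:slow} gives $a_k\ge a_n-2\eta b(k-n)_+$, and in the same way
\begin{equation}\label{eq:up}
H_\alpha(U|Z_{n_-})\ge-\log\E e^{-a_{N_\lambda}}\ge a_n+\log(1-2b\sqrt\eta)\ge a_n-3b\sqrt\eta .
\end{equation}
Together, \eqref{eq:low} and \eqref{eq:up} prove~\eqref{eq:add}, and they prove~\eqref{eq:mult} with the better factor $1-3\sqrt\eta$.

\subsection{Larger Orders}

Let $\alpha_0=\eta^{-1/2}<\alpha\le\infty$. By~\eqref{eq:orders}, every observation $V$ satisfies
\[
(1-\sqrt\eta)H_{\alpha_0}(U|V)\le H_\alpha(U|V)\le H_{\alpha_0}(U|V).
\]
Applying this to $Y^n$ and $Z_{n_\pm}$, and using the result for $\alpha_0$, gives~\eqref{eq:mult} with the factor $(1-\sqrt\eta)(1-3\sqrt\eta)\ge1-4\sqrt\eta$. This completes the proof of Theorem~\ref{thm:main}.\qed

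\begin{remark}
The left-hand inequalities in \eqref{eq:mult} and \eqref{eq:add}, which bound the leakage from above, also hold for adaptive attacks. Let the $i$th channel and its reference distribution depend on $Y^{i-1}$. Suppose that each is $\eta$-faint and that its Gram matrix is at most $(\langle\theta_x,\theta_{x'}\rangle)_{x,x'}$ in the semidefinite order. For a convex function, \eqref{eq:gen} is monotone in the Gram matrix. Comparing \eqref{eq:step} and \eqref{eq:gstep} for each $y^k$ therefore still gives $\Phi_{k+1}-\Phi_k\le e^{4\alpha\eta}\G\Phi_k$, and the rest of the proof is unchanged.
\end{remark}

\subsection{Lindeberg's Condition}

\begin{proof}[Proof of Corollary~\ref{cor:lind}]
Let $\tilde f_x$ be $f_x\mathbf 1\{|f_x|\le\gamma\}$ minus its mean under $\bar Q$. Then $|\tilde f_x|\le2\gamma$, so $\tilde Q_x=(1+\tilde f_x)\bar Q$ is a $3\gamma$-faint channel. The function $f_x-\tilde f_x$ is $f_x\mathbf 1\{|f_x|>\gamma\}$ minus its mean. Its norm in $L^1(\bar Q)$ is thus at most $2\zeta/(n\gamma)$, and its squared norm in $L^2(\bar Q)$ is at most $\zeta/n$.

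Consequently, replacing $Q_x$ by $\tilde Q_x$ changes the law of $Y^n$ given $x$ by at most $\zeta/\gamma$ in total variation. For $s\le4n$, it changes the law of $Z_s$ given $x$ by at most $\frac12\sqrt{s\zeta/n}\le\sqrt\zeta$. Guessing probabilities change by no more than these amounts. Now apply~\eqref{eq:intro} to $\tilde Q$ with $\eta=3\gamma$, noting that $n_+\le4n$, $5\sqrt3\le9$, and $4\sqrt3\le7$.
\end{proof}

\section{Proof for Quantum Conditional Entropy}\label{sec:holevo}

We have no quantum analogue of Lemma~\ref{lem:hess} for large $\alpha$. We work instead with a class of functionals for which one step can be computed exactly.

Let $\bs=(\sigma_u)_{u\in\mathcal U}$ be a tuple of positive definite matrices of any common size, and let $\sigma=\sum_u\sigma_u$. Call $\bs$ \emph{normalized} if $\tr\sigma=1$. A normalized tuple of $1\times1$ matrices is a probability vector. Matrices carry the Hilbert--Schmidt inner product, and $\mathsf L_a$ and $\mathsf R_a$ denote left and right multiplication by $a$.

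\begin{definition}
Fix vectors $c_u\in\mathbb C^q$ and positive semidefinite $q\times q$ matrices $C_u,C_u'$ with $\sum_u(C_u+C'_u)\succ0$. Put
\[
A(\bs)=\sum_u\big(C_u\otimes\mathsf L_{\sigma_u}+C'_u\otimes\mathsf R_{\sigma_u}\big),\qquad
b(\bs)=\sum_uc_u\otimes\sigma_u,\qquad
\Psi(\bs)=\big\langle b(\bs),A(\bs)^{-1}b(\bs)\big\rangle .
\]
Let $\|\Psi\|$ be the supremum of $\Psi$ over normalized tuples of all sizes. If it is finite, we call $\Psi$ a \emph{fractional functional}.
\end{definition}

Note that $\Psi$ is nonnegative, smooth, and homogeneous of degree one, and that $A$ is linear and order-preserving. For a function $\Gamma$ of normalized tuples, define
\[
F_\Gamma(\lambda)=\E\,\Gamma\Big(\Big(\sum_xP(u,x)\rho_x^{\otimes N_\lambda}\Big)_{u}\Big),\qquad
G_\Gamma(s)=\E\,\Gamma\big(P(\cdot|Z_s)\big).
\]

\begin{lemma}\label{lem:frac}
For an $\eta$-faint family and a fractional functional $\Psi$,
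\begin{gather}
G_\Psi(\lambda e^{-\eta})\le F_\Psi(\lambda)\le G_\Psi(\lambda e^{\eta}),\label{eq:sand}\\
\int_0^\infty|F_\Psi(\lambda)-G_\Psi(\lambda)|\,\frac{d\lambda}\lambda\le2\eta\|\Psi\|.\label{eq:L1}
\end{gather}
\end{lemma}

\begin{proof}
Suppose that $A_0$ and $A_0+A_1$ are positive definite, and put $\xi_0=A_0^{-1}b_0$ and $r=b_1-A_1\xi_0$. Then $b_0+b_1=(A_0+A_1)\xi_0+r$, so
\begin{multline}\label{eq:schur}
\langle b_0+b_1,(A_0+A_1)^{-1}(b_0+b_1)\rangle\\
=\langle b_0,\xi_0\rangle+\langle\xi_0,A_1\xi_0\rangle+2\re\langle\xi_0,r\rangle+\langle r,(A_0+A_1)^{-1}r\rangle .
\end{multline}
Choose a basis $\{J_j\}$ of the traceless Hermitian $d\times d$ matrices with $\tr J_iJ_j=d\,\delta_{ij}$, and write $d\rho_x=I+\sum_j\theta_{x,j}J_j$. The $\theta_{x,j}$ are orthonormal coordinates of $\theta_x$. For given $k$ and $w$, put
\[
\sigma_u=\sum_xP(u,x)w(x)\rho_x^{\otimes k},\qquad
\sigma^j_u=\sum_xP(u,x)w(x)\theta_{x,j}\rho_x^{\otimes k},\qquad
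\Phi_k(w)=\Psi(\bs).
\]
Write $A=A(\bs)$, $\xi=A^{-1}b(\bs)$, and $r_j=b(\bs^j)-A(\bs^j)\xi$. By~\eqref{eq:schur}, the coefficient of $t^2$ in the expansion of $\Psi(\bs+t\bs^j)$ is $\langle r_j,A^{-1}r_j\rangle$. Hence
\begin{equation}\label{eq:qgen}
\G\Phi_k(w)=\sum_j\langle r_j,A^{-1}r_j\rangle\ge0 .
\end{equation}

With one more copy, the tuple becomes
\[
\sigma_u^+=\sigma_u\otimes I/d+\sum_j\sigma_u^j\otimes J_j/d .
\]
Apply~\eqref{eq:schur} with $(A_0,b_0)$ coming from the first term and $(A_1,b_1)$ from the sum. Then $A_0=A\otimes\mathrm{id}/d$ and $b_0=b(\bs)\otimes I/d$, so $\xi_0=\xi\otimes I$ and $\langle b_0,\xi_0\rangle=\Psi(\bs)$. Multiplying $I$ by $J_j$ on either side gives $J_j$, so
\[
A_1\xi_0=\sum_jA(\bs^j)\xi\otimes J_j/d,\qquad r=\sum_jr_j\otimes J_j/d .
\]
The $J_j$ are traceless, so the two middle terms of~\eqref{eq:schur} vanish. Using also the orthogonality of the $J_j$ and~\eqref{eq:qgen},
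\[
\Phi_{k+1}(w)-\Phi_k(w)=\langle r,(A_0+A_1)^{-1}r\rangle,\qquad
\G\Phi_k(w)=\langle r,A_0^{-1}r\rangle .
\]
Faintness gives $e^{-\eta}\sigma_u\otimes I/d\preceq\sigma_u^+\preceq e^\eta\sigma_u\otimes I/d$, and hence $e^{-\eta}A_0\preceq A_0+A_1\preceq e^\eta A_0$. Therefore
\[
e^{-\eta}\,\G\Phi_k\le\Phi_{k+1}-\Phi_k\le e^\eta\,\G\Phi_k .
\]
Together with $0\le\Phi_k(w)\le\|\Psi\|\,\|w\|_1$, this also verifies the growth condition of Lemma~\ref{lem:interp}. That lemma gives~\eqref{eq:sand} and shows that $G_\Psi$ is nondecreasing. It follows that
\[
|F_\Psi(\lambda)-G_\Psi(\lambda)|\le G_\Psi(\lambda e^\eta)-G_\Psi(\lambda e^{-\eta}).
\]
The integral of the right-hand side against $d\lambda/\lambda$ is $2\eta$ times the total increase of $G_\Psi$, and that increase is at most $\|\Psi\|$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:holevo}]
We use the integral representation of Lesniewski and Ruskai~\cite{LR},
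\[
\tr\sigma_u(\log\sigma_u-\log\sigma)+\tr(\sigma-\sigma_u)
=\int_0^\infty\big\langle\sigma-\sigma_u,(\mathsf L_\sigma+t\mathsf R_{\sigma_u})^{-1}(\sigma-\sigma_u)\big\rangle\frac{dt}{(1+t)^2}.
\]
(Expanding in eigenbases of $\sigma$ and $\sigma_u$ reduces it to Taylor's formula for $z\log z$.) The inner product is at most $\tr(\sigma-\sigma_u)\sigma^{-1}(\sigma-\sigma_u)\le\tr\sigma$, so it is a fractional functional. For a normalized tuple, the sum over $u$ of the left-hand side is $|\mathcal U|-1$ minus the conditional entropy. Integrating~\eqref{eq:sand} over $t$ and summing over $u$ gives~\eqref{eq:holevo}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:copies}]
Let $U$ indicate the set containing the state. For a classical or quantum observation with Bayes error probability $P_e$, the conditional entropy of $U$ lies between $P_e$ and the binary entropy of $P_e$. The upper bound is Fano's inequality with data processing. The lower bound holds because conditional entropy is at least the conditional min-entropy $-\log(1-P_e)$~\cite{Tom}.

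Below, $C_1$ and $C_2$ are absolute constants. By majority vote, $Z_{C_1s^*}$ has error probability at most $0.01$ under every prior. Let $\lambda=C_1e^\eta s^*$. By~\eqref{eq:holevo}, the error probability from $E^{N_\lambda}$ is at most $0.06$. Since $N_\lambda\le2\lambda$ with probability at least $1/2$, the error probability from $\lceil2\lambda\rceil$ copies is at most $0.12$ under every prior. The minimax theorem gives $n^*\le\lceil2\lambda\rceil$.

Conversely, by majority vote and Chebyshev's inequality, $E^{N_\lambda}$ with $\lambda=C_2n^*$ has error probability at most $0.01$ under every prior. By~\eqref{eq:holevo}, $Z_{\lambda e^\eta}$ has error probability at most $0.06$ under every prior. The minimax theorem gives $s^*\le C_2e^\eta n^*$.
\end{proof}

\section{Proof for Quantum Guessing}

Unlike~\eqref{eq:sand}, the bound~\eqref{eq:L1} survives linear combinations with coefficients of either sign. We will bound the guessing probability above and below by such combinations.

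\begin{definition}
Let $\Gamma$ be a real function defined on normalized tuples of all sizes and over all alphabets $\mathcal U$. It is \emph{tame} if for every $\epsilon>0$ there is a $K<\infty$ with the following property. For every $\mathcal U$, there is a finite combination $\sum_it_i\Psi_i$ of fractional functionals that is within $\epsilon$ of $\Gamma$ on all normalized tuples and has $\sum_i|t_i|\,\|\Psi_i\|\le K$.
\end{definition}

Tame functions form a vector space that is closed under uniform limits. By~\eqref{eq:L1} and Markov's inequality, a tame $\Gamma$ satisfies
\begin{equation}\label{eq:except}
\int_0^\infty\mathbf 1\big\{|F_\Gamma(\lambda)-G_\Gamma(\lambda)|>3\epsilon\big\}\frac{d\lambda}{\lambda}\le\frac{2K\eta}\epsilon ,
\end{equation}
where $K$ depends only on $\Gamma$ and $\epsilon$.

For a normalized tuple, put $T_u=\sigma^{-1/2}\sigma_u\sigma^{-1/2}$. These matrices are positive and sum to $I$. They play the role of the posterior probabilities.

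\begin{lemma}\label{lem:moments}
Fix a partition of $\{1,\dots,\ell\}$, and let
\[
\Gamma(\bs)=\re\sum\tr\sigma T_{u_1}\cdots T_{u_\ell},
\]
where the sum is over the sequences $(u_1,\dots,u_\ell)$ that are constant on each block. Then $\Gamma$ is tame.
\end{lemma}

\begin{proof}
For each pair of distinct positions in the same block, draw an independent, uniformly random function $\mathcal U\to\{\pm1\}$. Let $\chi_j$ be the product of the functions attached to the pairs that contain $j$. Then $\E\prod_j\chi_j(u_j)$ is $1$ if the sequence is constant on each block, and $0$ otherwise. So $\Gamma$ is a finite convex combination of the functions
\[
\re\tr\sigma S_1\cdots S_\ell,\qquad S_j=\sum_u\chi_j(u)T_u .
\]
We now use a linearization familiar from random matrix theory~\cite{HT}. Let $e_0,\dots,e_\ell$ be the standard basis of $\mathbb C^{\ell+1}$, and put
\[
D_u=\sum_{j=1}^\ell\chi_j(u)\big(e_{j-1}e_j^*+e_je_{j-1}^*\big),\qquad \mathbf S=\sum_uD_u\otimes T_u .
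\]
Each $D_u$ has norm at most $2$, so the spectrum of $\mathbf S$ lies in $[-2,2]$. The $(0,\ell)$ block of $\mathbf S^\ell$ is $S_1\cdots S_\ell$. With $e_\pm=(e_0\pm e_\ell)/\sqrt2$ and the density matrices $\omega_\pm=e_\pm e_\pm^*\otimes\sigma$, it follows that
\[
\re\tr\sigma S_1\cdots S_\ell=\tfrac12\big(\tr\omega_+\mathbf S^\ell-\tr\omega_-\mathbf S^\ell\big).
\]
For $z>2$, we have $\sum_u(z-D_u)\otimes\sigma_u=(I\otimes\sigma^{1/2})(z-\mathbf S)(I\otimes\sigma^{1/2})$. Hence $\tr\omega_\pm(z-\mathbf S)^{-1}$ is the fractional functional with $C_u=z-D_u$, $C'_u=0$, and $c_u=e_\pm$. Its norm is at most $1/(z-2)$.

The functions $t\mapsto1/(z-t)$ with $z>2$ span a dense subspace of $C[-2,2]$, since a signed measure that annihilates them has all moments zero. Approximate $t^\ell$ within $\epsilon$ by a finite combination of them. The combination depends only on $\ell$ and $\epsilon$, which proves tameness.
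\end{proof}

Write $\Pg(\bs)=\max\sum_u\tr M_u\sigma_u$. In the next lemma, the upper bound uses a device of Ogawa and Nagaoka~\cite{ON}, and the lower bound uses a power-weighted measurement similar to those in~\cite{Tyson}.

\begin{lemma}\label{lem:trap}
For every integer $m\ge2$, there are tame functions $\Gamma_+$, $\Gamma_-$, and $\Gamma_0\ge0$ such that
\begin{equation}\label{eq:trap}
\Gamma_-(\bs)-\sqrt{2\Gamma_0(\bs)}\le\Pg(\bs)\le\Gamma_+(\bs)
\end{equation}
for every normalized tuple, and such that every positive probability vector $p$ satisfies
\begin{equation}\label{eq:scalar}
\Gamma_0(p)=0,\qquad\Gamma_+(p)\le\|p\|_\infty+1/m,\qquad\Gamma_-(p)\ge\|p\|_\infty-3/m .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda=\sum_uT_u^m$, so that $0\preceq\Lambda\preceq I$. Let $g(t)=(t+m^{-m-1})^{-1/2}$ and $M_u=g(\Lambda)T_u^mg(\Lambda)$. Then $M_u\succeq0$ and $\sum_uM_u\preceq I$. Define
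\begin{gather*}
\Gamma_+=\tr\sigma\Lambda^{1/m},\qquad \Gamma_-=\re\sum_u\tr\sigma T_uM_u,\\
\Gamma_0=\sum_u\Big(\tr\sigma T_u^2-2\big\langle\sigma_u,(\mathsf L_\sigma+\mathsf R_\sigma)^{-1}\sigma_u\big\rangle\Big).
\end{gather*}

\emph{Proof of~\eqref{eq:trap}.} Since $t^{1/m}$ is operator monotone, $T_u\preceq\Lambda^{1/m}$. Thus $\sigma_u\preceq\sigma^{1/2}\Lambda^{1/m}\sigma^{1/2}$ for all $u$, which gives $\Pg\le\Gamma_+$.

Let $T$ be Hermitian and $D=\sigma^{1/2}T\sigma^{1/2}$. In an eigenbasis of $\sigma$, with eigenvalues $s_i$,
\begin{equation}\label{eq:comm}
\tr\sigma T^2-2\langle D,(\mathsf L_\sigma+\mathsf R_\sigma)^{-1}D\rangle
=\sum_{i,j}|T_{ij}|^2\frac{(s_i-s_j)^2}{2(s_i+s_j)}\ge\frac12\big\|[T,\sigma^{1/2}]\big\|_2^2 .
\end{equation}
Hence $\sum_u\|[T_u,\sigma^{1/2}]\|_2^2\le2\Gamma_0$. Also $\sum_u\|M_u\sigma^{1/2}\|_2^2\le\sum_u\tr\sigma M_u\le1$. By the Cauchy--Schwarz inequality,
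\[
\Big|\sum_u\tr\sigma_uM_u-\sum_u\tr\sigma T_uM_u\Big|
=\Big|\sum_u\tr[T_u,\sigma^{1/2}]M_u\sigma^{1/2}\Big|\le\sqrt{2\Gamma_0},
\]
which gives the lower bound.

\emph{Tameness.} By Lemma~\ref{lem:moments}, the functions $\tr\sigma\Lambda^i$ and $\re\sum_u\tr\sigma T_u\Lambda^iT_u^m\Lambda^j$ are tame for all integers $i,j\ge0$. Approximating $t^{1/m}$ by polynomials on $[0,1]$ shows that $\Gamma_+$ is tame. For any matrix $a$, in operator norm,
\[
\Big\|\sum_uT_u\,a\,T_u^m\Big\|\le\Big\|\sum_uT_u^2\Big\|^{1/2}\|a\|\,\Big\|\sum_uT_u^{2m}\Big\|^{1/2}\le\|a\| .
\]
So approximating $g$ by polynomials on $[0,1]$ approximates $\Gamma_-$ uniformly over all tuples and alphabets, and $\Gamma_-$ is tame.

The first part of $\Gamma_0$ is tame by Lemma~\ref{lem:moments}. The subtracted part is the average of $2\langle D,(\mathsf L_\sigma+\mathsf R_\sigma)^{-1}D\rangle$ over $D=\sum_u\pm\sigma_u$ with independent uniform signs. Each of these is a fractional functional of norm at most one, by~\eqref{eq:comm} applied to the contraction $T=\sum_u\pm T_u$.

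\emph{Proof of~\eqref{eq:scalar}.} Here $\sigma=1$ and $T_u=p_u$, so $\Gamma_0=0$. With $p_*=\|p\|_\infty$, we have $\Gamma_+=\|p\|_m\le p_*^{1-1/m}\le p_*+1/m$. Put $\mu_j=\sum_up_u^j$, so that $\Gamma_-=\mu_{m+1}/(\mu_m+m^{-m-1})$. If $p_*<1/m$, there is nothing to prove. Otherwise $\mu_m\ge m^{-m}$, so $\Gamma_-\ge(1-1/m)\mu_{m+1}/\mu_m$. The sequence $\mu_j$ is log-convex and $\mu_1=1$. Therefore
\[
1\ge\mu_{m+1}/\mu_m\ge\mu_m^{1/(m-1)}\ge p_*^{1+1/(m-1)}\ge p_*-\frac1{m-1},
\]
and $\Gamma_-\ge p_*-1/(m-1)-1/m\ge p_*-3/m$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:qguess}]
Fix $m\ge\max(2,10/\delta)$. Call $\lambda$ \emph{good} if $|F_\Gamma(\lambda)-G_\Gamma(\lambda)|\le m^{-2}$ for each of the three functions in Lemma~\ref{lem:trap}. By~\eqref{eq:except}, there is an $\eta\le\delta^2/4$, depending only on $\delta$, for which the remaining $\lambda$ have measure less than $\delta/2$ under $d\lambda/\lambda$.

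Write $\pi_k=\Pg(U|E^k)$. For good $\lambda$, average~\eqref{eq:trap} over $N_\lambda$ and~\eqref{eq:scalar} over $Z_\lambda$. Jensen's inequality for the square root gives
\begin{equation}\label{eq:good}
\big|\E\pi_{N_\lambda}-\Pg(U|Z_\lambda)\big|\le\frac3m+\frac1{m^2}+\frac{\sqrt2}m\le\frac5m\le\frac\delta2 .
\end{equation}
The bound $\sigma_u^+\preceq e^\eta\sigma_u\otimes I/d$ gives $\pi_{k+1}\le e^\eta\pi_k$, so $0\le\pi_{k+1}-\pi_k\le1-e^{-\eta}\le\eta$.

The interval $[ne^{\delta/2},ne^\delta]$ contains a good $\lambda$. By Lemma~\ref{lem:tail} with $\epsilon=\delta/2$, and by~\eqref{eq:good},
\[
\pi_n\le\E\pi_{N_\lambda}+\eta\,\E(n-N_\lambda)_+\le\Pg(U|Z_\lambda)+\frac\delta2+\frac{2\eta}\delta\le\Pg(U|Z_{ne^\delta})+\delta .
\]
The interval $[ne^{-\delta},ne^{-\delta/2}]$ also contains a good $\lambda$, for which
\[
\pi_n\ge\E\pi_{N_\lambda}-\eta\,\E(N_\lambda-n)_+\ge\Pg(U|Z_{ne^{-\delta}})-\delta .\qedhere
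\]
\end{proof}

\appendix
\section{A Poisson Tail Bound}\label{app:lemma}

This is a form of the usual Chernoff bound in which the constants do not depend on $n$.

\begin{lemma}\label{lem:tail}
Let $\epsilon>0$. Suppose that either $\lambda\ge ne^\epsilon$ and $D=(n-N_\lambda)_+$, or $\lambda\le ne^{-\epsilon}$ and $D=(N_\lambda-n)_+$. Then $\E D\le1/\epsilon$, and $\E e^{cD}\le(1-c/\epsilon)^{-1}$ for $0\le c<\epsilon$.
\end{lemma}

\begin{proof}
In the first case, $\E e^{\epsilon(n-N_\lambda)}\le\exp(n(\epsilon+1-e^\epsilon))\le1$. In the second, $\E e^{\epsilon(N_\lambda-n)}\le\exp(n(1-e^{-\epsilon}-\epsilon))\le1$. In both cases $\Pr(D\ge t)\le e^{-\epsilon t}$ for $t>0$. So $D$ is stochastically dominated by an exponential variable of rate $\epsilon$.
\end{proof}

\section{The Gaussian Counterpart Cannot Be Simulated}\label{app:counter}

One might hope to strengthen Theorem~\ref{thm:main} by producing $Z_{n_-}$ from $Y^n$, which would compare the two channels in every decision problem. The following example, in the spirit of Brown and Zhang~\cite{BZ}, shows that no dimension-free number of observations suffices for this.

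\begin{prop}
For all $\eta>0$ and $\delta\in(0,1)$ there is an $s>0$ such that, for every $n$, some $\eta$-faint channel has the following properties.
\begin{enumerate}
\item[(\emph{i})] $\mathcal C_\infty(X;Z_s)\ge\mathcal C_\infty(X;Y^n)+1/\delta$.
\item[(\emph{ii})] For every randomized function of $Y^n$, there is an $x$ under which its law is at total variation distance more than $1-\delta$ from that of $Z_s$.
\end{enumerate}
Property (\emph{i}) alone can be obtained for every $s>0$.
\end{prop}

\begin{proof}
Let $X$ be uniform on $\{\pm1\}^K$ and let $\gamma=1-e^{-\eta}$. On $\mathcal Y=\{1,\dots,K\}\times\{\pm1\}$, put $Q_x(j,b)=(1+\gamma bx_j)/(2K)$. This channel is $\eta$-faint with $\bar Q$ uniform. The observation $Z_s$ is equivalent to observing each $\gamma\sqrt{s/K}\,X_j$ in independent standard Gaussian noise. Let $\hat X_j$ be the sign of that observation, and put $\mu=\gamma\sqrt{2s/\pi}$. As $K\to\infty$,
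\[
2\Pr(\hat X_j=X_j)=1+(\mu+o(1))/\sqrt K .
\]
Hence $\mathcal C_\infty(X;Z_s)=K\log(2\Pr(\hat X_1=X_1))\to\infty$, whereas $\mathcal C_\infty(X;Y^n)\le n\eta$. This proves (\emph{i}).

By the central limit theorem, $\langle\hat X,X\rangle/\sqrt K$ tends in law to $\mathcal N(\mu,1)$. Now compute a sign vector from $Y^n$ instead. Given $Y^n$, at least $K-n$ coordinates of $X$ are uniform and independent of that vector. So the same statistic tends to $\mathcal N(0,1)$, uniformly over the rule used. Take $s$ so large that these two normal laws give the half-line $(\mu/2,\infty)$ probabilities differing by more than $1-\delta$. Then (\emph{ii}) holds for large $K$.
\end{proof}

\end{document}
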